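# Canonical stability of threefolds and the cube root of the singularity index

Claude

*Autonomous unpublished manuscript*

## Introduction

We work over $\mathbb C$. Let $X$ be a minimal projective 3-fold of general type, $r$ its canonical index, and $\phi_m$ the rational map given by $|mK_X|$. Following [6], $\phi_m$ is called *stably birational* if $\phi_t$ is birational onto its image for every $t\ge m$. We look for the least $m$ that works for all $X$ of a given index.

For $r=1$ the answer is $5$, by J. A. Chen, M. Chen and D.-Q. Zhang [5]. For $r\ge2$, Hanamura [12] found a bound of about $4r$, which M. Chen lowered as follows.

**Theorem 0** (Main Theorem of [6]). *The map $\phi_m$ is stably birational for $m=11,15,17,18,19$ when $r=2,3,4,5,6$ respectively, and for $m=2r+6$ when $r\ge7$. It is generically finite for $m\ge10$ if $r=2$, for $m\ge2r+5$ if $3\le r\le5$, and for $m\ge 2r+4$ if $r\ge6$.*

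Later work has concentrated on bounds that do not involve $r$. The map $\phi_m$ is birational for $m\ge57$ ([4], [7]) and generically finite for $m\ge38$ ([19]). Bie, Du and Yu have recently proved that $K_X^3\ge\frac1{420}$ and classified the case of equality ([1], [2]). For $r\le25$, Theorem 0 is still better than the bound $57$.

We replace the linear bound by one of order $\sqrt[3]r$, which is exact for several indices. Set
$$f(m)=(m-4)(m-1)(m+2).$$

**Main Theorem.** *Let $X$ be a minimal projective 3-fold of general type with canonical index $r$.*

*(i) $\phi_m$ is birational for every positive integer $m$ with $f(m)K_X^3\ge58$.*

*(ii) $\phi_{m_0(r)}$ is stably birational, where $m_0(1)=5$, $m_0(3)=6$, and otherwise $m_0(r)$ is the least positive integer $m$ with*
$$f(m)\ge\begin{cases}58r&\text{if $r$ is even,}\\ 29r&\text{if $r$ is odd.}\end{cases}$$
*In particular, $\phi_m$ is birational for all $m\ge4\sqrt[3]r+2$.*

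*(iii) The value $m_0(r)$ is optimal for $r=1,2,6,10,12,15,30,60$.*

Here are some values, with those covered by (iii) in bold.

| $r$ | 2 | 3 | 4 | 5 | 6 | 7 | 10 | 12 | 15 | 30 | 60 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| [6], [7] | 11 | 15 | 17 | 18 | 19 | 20 | 26 | 30 | 36 | 57 | 57 |
| $m_0(r)$ | **7** | 6 | 8 | 7 | **9** | 8 | **10** | **11** | **9** | **14** | **17** |

For every $r\ge2$, $m_0(r)$ is also smaller than the bound for generic finiteness in Theorem 0. Thus both parts of that theorem are improved.

If we bound the indices of the individual singular points, we get the exact answer up to index $8$.

**Corollary.** *Suppose that every point of $X$ has index at most $s$. Then $\phi_m$ is stably birational for the following $m$, and each value is optimal.*

| $s$ | 1 | 2 | 3 | 4 | 5, 6 | 7, 8 |
|---|---|---|---|---|---|---|
| $m$ | 5 | 7 | 9 | 11 | 17 | 27 |

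*Remark.* Only the last column uses the preprints [1] and [2]. The constant $58$ in (i) cannot be replaced by $54$ or anything smaller. We do not determine the optimal $m_0(r)$ for every $r$; see Remark 5.3.

The proof uses no pluricanonical pencil. If $|mK_X|$ fails to separate some points, then the divisors that are very singular at those points are also singular along a curve, and this bounds the volume. This general idea comes from work on Fujita's conjecture by Ein–Lazarsfeld [8], Fujita [10] and Helmke [13]. We measure the loss of volume on a general pluricanonical surface, using a single valuation. The outcome is a numerical criterion for separating any number of points (Theorem 3.3).

The criterion requires lower bounds for the degrees of surfaces and of curves. Adjunction gives the first. For the second, we apply the criterion itself to many points on a curve of least degree. The gain from rounding in this step is modelled on M. Chen's estimate $\xi\ge\frac35$ in [6, §5] and its extension in [4, §3].

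## 1. Preliminaries

A *minimal* 3-fold is projective, has $\mathbb Q$-factorial terminal singularities, and has nef canonical divisor. Throughout, $X$ is minimal of general type, and
$$K=K_X,\qquad v=K^3.$$
The singularities of $X$ are isolated. For sufficiently divisible $N$, the system $|NK|$ is free, and its general member is a smooth irreducible surface in $X_{\rm reg}$. The Hodge index theorem on that surface gives
$$v\,(K\cdot D^2)\le(K^2\cdot D)^2\tag{1.1}$$
for every $\mathbb Q$-divisor $D$.

A *divisorial valuation* is a positive multiple $\nu=c\operatorname{ord}_G$, where $G$ is a prime divisor over $X$. Its log discrepancy is $A(\nu)=cA(G)$. We write $\{x\}$ for the fractional part of $x$, and $x_+=\max\{x,0\}$.

**1.1. Integrality.** Reid's plurigenus formula [18, §10] gives
$$\chi(2K)=\frac v2-3\chi(\mathcal O_X)+\sum\frac{b_i(r_i-b_i)}{2r_i},$$
where each $r_i$ divides $r$. Hence $rv$ is an integer. If $r$ is odd, each $b_i(r_i-b_i)$ is even, so $rv$ is even.

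**1.2. Vanishing.** *Let $\Delta\sim_{\mathbb Q}\lambda K$ be effective, with $\lambda<m-1$. Then the isolated zeros of the multiplier ideal $\mathcal J(\Delta)$ on $X_{\rm reg}$ impose independent conditions on $H^0(mK)$.*

Indeed, take a resolution $\pi:Y\to X$ that is an isomorphism over $X_{\rm reg}$. Apply Nadel's theorem [16, 9.4.8] to $L=\lceil(m-1)\pi^*K\rceil$ and the effective divisor $\pi^*\Delta+L-(m-1)\pi^*K$. Sections of $K_Y+L$ push forward to sections of $mK$.

**1.3. Thresholds** (Jonsson–Mustață [15, §2]). *Let $\mathfrak b_\bullet$ be a nonzero graded sequence of ideals on a regular excellent $\mathbb Q$-scheme. Its log canonical threshold, which is the infimum of those $\lambda$ for which $\mathcal J(\mathfrak b_\bullet^\lambda)$ is nontrivial, equals*
$$\inf_G\frac{A(G)}{\operatorname{ord}_G(\mathfrak b_\bullet)},\qquad\text{where }\operatorname{ord}_G(\mathfrak b_\bullet)=\inf_k\frac{\operatorname{ord}_G(\mathfrak b_k)}k.$$

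**1.4. Volumes** (Boucksom–Favre–Jonsson [3, Theorem A and §2]). *On a smooth projective 3-fold $Y$, the volume function is $C^1$ on the big cone. If $B$ is a big $\mathbb Q$-divisor and $H$ is nef, then*
$$\frac d{du}\Big|_{u=0}\operatorname{vol}(B+uH)=3\sup\,(M^2\cdot\rho^*H).$$
*The supremum is over smooth birational models $\rho:Y'\to Y$ and decompositions $\rho^*B=M+D$ into $\mathbb Q$-divisors with $M$ ample and $D$ effective.*

## 2. Some lemmas

For a prime divisor $S\subset X$, let $\tilde S$ be a resolution and $H_S$ the pull-back of $K$ to $\tilde S$. If $\tilde S$ is of general type, let $\sigma:\tilde S\to S_0$ be the contraction to its minimal model, and put $K_0=\sigma^*K_{S_0}$.

**Lemma 2.1.** *There is a set $X^\circ\subset X_{\rm reg}$, whose complement is a countable union of proper closed subsets, with the following properties.*

*(i) Every irreducible curve or surface meeting $X^\circ$ is of general type and has positive degree with respect to $K$.*

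*(ii) If a prime divisor $S$ is singular at a point of $X^\circ$, then $K_0^2\ge3$.*

*Proof.* Part (i) is a standard property of varieties of general type. We shrink $X^\circ$ further to obtain (ii).

Let $\pi:Y\to X$ be as in 1.2. The prime divisors of $Y$ are parametrized by countably many smooth locally closed subvarieties $T$ of the Hilbert scheme. By generic smoothness and Noetherian induction, we may assume that the family over each $T$ has a simultaneous resolution. When $\dim T\le1$, the singular points of its members sweep out a set of dimension at most $2$. Remove the closures of the images of all these sets from $X^\circ$.

If $S$ is as in (ii), its strict transform is therefore a member of a family with $\dim T\ge2$. Let $\psi:\tilde S\to Y$ be the natural map. A nonzero tangent vector to $T$ gives a normal vector field along $\psi$ that is generically nonzero. Taking the wedge product with $\wedge^2d\psi$ gives a nonzero section of $K_{\tilde S}-\psi^*K_Y$. Thus $h^0(K_{\tilde S}-\psi^*K_Y)\ge2$, and
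$$K_{\tilde S}\sim_{\mathbb Q}H_S+C+(\text{effective}),$$
where $C\ne0$ moves without fixed components. Since $H_S$ is nef and big, $K_0^2>K_0\cdot C\ge1$.

If $K_0^2\le2$, then $K_0^2=2$ and $K_{S_0}\cdot\sigma_*C=1$. The nef divisor $\sigma_*C$ then has odd, hence positive, self-intersection. This contradicts the Hodge index theorem. ∎

**Lemma 2.2.** *Let $V$ be an irreducible curve meeting $X^\circ$, and let $S\supset V$ be a prime divisor. Put $\mu=\operatorname{mult}_VS$, $\eta=K^2\cdot S$ and $\kappa=H_S\cdot K_{\tilde S}$. Then*

*(i) $\eta(1+\eta/v)\ge\kappa+\mu(\mu-1)K\cdot V$;*

*(ii) $\kappa\ge\min\{1,\sqrt{4\eta/3}\}$;*

*(iii) $\kappa\ge\sqrt{3\eta}$ if $\mu\ge2$.*

*Proof.* Take a general $\Sigma\in|NK|$. The curve $\Gamma=S\cap\Sigma$ has multiplicity at least $\mu$ at $NK\cdot V$ points, and its normalization is a member of $|NH_S|$. Adjunction on $\Sigma$ and on $\tilde S$ gives
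$$2p_a(\Gamma)-2=N\big((N+1)\eta+K\cdot S^2\big),\qquad 2g(\Gamma)-2=N(\kappa+N\eta).$$
The difference is at least $\mu(\mu-1)NK\cdot V$. Together with (1.1), this proves (i).

Next, $\kappa\ge H_S\cdot K_0\ge\sqrt{\eta K_0^2}$. This proves (iii) by Lemma 2.1. It also proves (ii), unless $K_0^2=1$ and $0<H_S\cdot K_0<1$, which we now assume.

Represent $K$ by a Weil divisor not containing $S$. Then $H_S$ has integral coefficients except along curves mapped to singular points of $X$. Since $H_S\cdot K_0\notin\mathbb Z$, one such curve $e$ has $d:=K_0\cdot e\ge1$. Note that $H_S\cdot e=0$.

The curve $e_0=\sigma(e)$ satisfies $-d-2\le e_0^2\le d^2$. If it has multiplicity $j$ at some point, then $j(j-1)\le2p_a(e_0)\le d^2+d+2$, so $j\le d+1\le3d$. Put
$$P=\sigma^*\Big(K_{S_0}+\frac1{3d}e_0\Big).$$
The bound on multiplicities shows that $K_{\tilde S}+\frac1{3d}e-P$ is effective. The divisor $P$ is nef, because $d-\frac{d+2}{3d}\ge0$. Hence $P^2\ge P\cdot K_0=\frac43$, and
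$$\kappa\ge H_S\cdot P\ge\sqrt{4\eta/3}.\qquad∎$$

A similar jump of the volume from $1$ to $\frac43$ is known for normal stable surfaces; see [17].

**Lemma 2.3.** *Let $\nu$ be a divisorial valuation whose centre on $X$ is a curve $V$. There are numbers $\alpha\ge\beta>0$ with $\alpha+\beta\le A(\nu)$ such that*
$$\nu(D)\le\alpha\operatorname{mult}_VD,\qquad i_V(D,D')\ge\frac{\nu(D)\nu(D')}{\alpha\beta}.$$
*Here $D,D'$ are any effective $\mathbb Q$-divisors without common components, and $i_V$ is the intersection multiplicity along $V$.*

*Proof.* Complete $\mathcal O_{X,V}$ and extend its residue field to an algebraic closure. The resulting ring is isomorphic to $\mathbb C[[x,y]]$. Multiplicities and intersection numbers are unchanged, and $\nu$ extends with the same log discrepancy. By homogeneity we may assume that $\nu$ takes the value $1$ on the maximal ideal.

We use the valuative tree of Favre and Jonsson [9, Chapters 3 and 6]. The skewness $\alpha(\nu)=\sup_g\nu(g)/\operatorname{mult}g$ is increasing on the tree, and $A(\nu)\ge1+\alpha(\nu)$. For irreducible germs $g,h$ with curve valuations $\nu_g,\nu_h$, one has
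$$\nu(g)=\alpha(\nu\wedge\nu_g)\operatorname{mult}g,\qquad i(g,h)=\alpha(\nu_g\wedge\nu_h)\operatorname{mult}g\,\operatorname{mult}h.$$
The valuations $\nu\wedge\nu_g$ and $\nu\wedge\nu_h$ are comparable. The smaller is at most $\nu_g\wedge\nu_h$, and the larger is at most $\nu$. Therefore $\nu(g)\nu(h)\le\alpha(\nu)\,i(g,h)$. Take $\alpha=\alpha(\nu)$ and $\beta=1$, and extend by bilinearity. ∎

## 3. The separation of points

Fix distinct points $x_1,\dots,x_n\in X_{\rm reg}$. For an effective $\mathbb Q$-divisor $D$, put $o(D)=\min_i\operatorname{mult}_{x_i}D$.

**Lemma 3.1.** *Put $\ell=m-1$. Suppose that $\ell^3v>27n$ and that the $x_i$ fail to impose independent conditions on $H^0(mK)$. Then, for each $\varepsilon>0$, there are an irreducible curve $V$ through some $x_i$, a divisorial valuation $\nu$ with centre $V$, and a number $t>0$, such that $\ell t+A(\nu)<3+\varepsilon$ and*
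$$o(D)\le tu+\nu(D)\quad\text{for all effective }D\sim_{\mathbb Q}uK,\ u\in\mathbb Q_{>0}.\tag{3.1}$$

*Proof.* Choose a rational $\lambda<\ell$ with $\lambda^3v>27n$ and $3\ell/\lambda<3+\varepsilon$.

*Step 1. The curve.* Let $W_k\subset H^0(kK)$ consist of the sections vanishing to order at least $3k/\lambda$ at every $x_i$, and let $\mathfrak b_k$ be its base ideal on $X_{\rm reg}$. Counting conditions shows that $W_k\ne0$ for large divisible $k$. For such $k$ and general $D\in|W_k|$, we have $\mathcal J(\mathfrak b_\bullet^\lambda)=\mathcal J(\frac\lambda kD)$ by [16, 9.2.26].

This ideal vanishes at every $x_i$, since $o(\frac\lambda kD)\ge3$. By 1.2, some $x_i$ is not an isolated zero. So the ideal vanishes along an irreducible curve $V$ through that point.

*Step 2. The valuation.* Apply 1.3 on $\operatorname{Spec}\mathcal O_{X,V}$. It gives a divisorial valuation $\nu_0$ with $A(\nu_0)=1$ and $\nu_0(\mathfrak b_\bullet)>1/\ell$, whose centre contains $V$.

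We may assume that the centre is $V$. Otherwise $\nu_0=\operatorname{ord}_S$ for a surface $S\supset V$. If $S$ is singular along $V$, replace $\nu_0$ by $\frac12\operatorname{mult}_V$. If not, take regular parameters $x,y$ of $\mathcal O_{X,V}$ with $S=\{x=0\}$, and use the monomial valuation of weights $(1-\delta,\delta)$ for a small rational $\delta>0$.

*Step 3. The linear inequality.* Let $\Omega\subset\mathbb R^2$ be the closure of
$$\{(x,y):\ x\le o(D),\ y\ge\nu_0(D)\text{ for some effective }D\sim_{\mathbb Q}K\}.$$
It is convex, since $o$ is concave and $\nu_0$ is linear. It contains $(0,0)$, since $K$ is semiample. By Step 2, it misses the open quadrant $\{x>3/\lambda,\ y<1/\ell\}$.

A separating line gives $c_1,c_2\ge0$, not both zero, such that
$$c_1x-c_2y\le 3c_1/\lambda-c_2/\ell\quad\text{on }\Omega.$$
Evaluating at the origin shows that the right side is nonnegative, so $c_1>0$. Normalize $c_1=1$ and call the right side $t$. Then $\ell t+c_2=3\ell/\lambda$. Increase $t$ and $c_2$ slightly to make them positive, and put $\nu=c_2\nu_0$. ∎

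Given $0<a\le b$, we say that an irreducible curve $V$ satisfies condition $C(a,b)$ if
$$K\cdot V\ge abv\quad\text{and}\quad K^2\cdot S\ge av\operatorname{mult}_VS\ \text{ for every prime divisor }S.$$

**Lemma 3.2.** *Let $\nu$ be a divisorial valuation whose centre is a curve $V$ satisfying $C(a,b)$. Suppose that (3.1) holds for some $t>0$. With $\alpha,\beta$ as in Lemma 2.3, we have*
$$v\le n\,t\Big(t+\frac\beta b\Big)\Big(t+\frac\alpha a\Big).$$

*Proof.* Put $p=\beta/b$ and $q=\alpha/a$, so that $p\le q$. Put $t_1=t+p$ and $t_2=t+q$.

Let $Y$ be obtained by resolving the singular points of $X$ and blowing up the $x_i$. Let $E$ be the sum of the exceptional divisors over the $x_i$, and $H$ the pull-back of $K$. The function $F(u)=\operatorname{vol}(uH-E)$ is continuous, $F(0)=0$, and counting conditions gives
$$F(u)\ge u^3v-n.\tag{3.2}$$

*Step 1. An intersection estimate.* Let $u\le1/t$ be rational, with $uH-E$ big. Write $\rho^*(uH-E)=M+D$ as in 1.4. Take general members $M_1,M_2$ of a very ample system $|kM|$. Let $G_1,G_2,Z$ be the push-forwards to $X$ of $M_1/k$, $M_2/k$ and $D$.

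Then $G_j+Z\sim_{\mathbb Q}uK$ and $o(G_j+Z)\ge1$. Put $z=\nu(Z)$ and $s=1-tu$. By (3.1),
$$\nu(G_j)\ge(s-z)_+.$$
By $C(a,b)$ and Lemma 2.3, $K^2\cdot Z\ge vz/q$. Hence
$$0\le K^2\cdot G_j\le v(u-z/q).$$

The effective cycle $G_1\cdot G_2$ contains the image of $M_1\cdot M_2/k^2$ and, as a distinct component, $V$ with coefficient $i_V(G_1,G_2)$. Therefore
$$M^2\cdot\rho^*H+i_V(G_1,G_2)\,K\cdot V\le K\cdot G_1\cdot G_2.$$
Using (1.1), Lemma 2.3 and $K\cdot V\ge abv$, we obtain
$$M^2\cdot\rho^*H\le v\,h(z),\qquad h(z):=\Big(u-\frac zq\Big)^2-\frac{(s-z)_+^2}{pq},\qquad 0\le z\le uq.$$

*Step 2. Eliminating $z$.* We claim that $h(z)\le\Psi(u)$, where
$$\Psi(u)=\begin{cases}u^2-\dfrac{(1-tu)^2}{pq}&\text{if }1/t_1\le u\le1/t,\\[2mm] \dfrac{(t_2u-1)^2}{q(q-p)}&\text{if }1/t_2<u<1/t_1,\\[2mm] 0&\text{if }0\le u\le1/t_2.\end{cases}$$

In the first range, $s\le up$. For $0\le z\le s$ we then have
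$$h'(z)=\frac2{pq}\Big(s-up-z\big(1-\tfrac pq\big)\Big)\le0.$$
Since $h$ also decreases on $[s,uq]$, we get $h(z)\le h(0)=\Psi(u)$.

In the other two ranges, put $y=(s-z)_+$ and $\delta=t_2u-1$. Then $0\le uq-z\le y+\delta$. If $\delta\le0$, this gives $h(z)\le y^2/q^2-y^2/(pq)\le0$. In the middle range, $q>p$, and the Cauchy–Schwarz inequality gives
$$(y+\delta)^2\le q\Big(\frac{y^2}p+\frac{\delta^2}{q-p}\Big).$$
Again $h(z)\le\Psi(u)$.

*Step 3. Integration.* The function $\Psi$ is continuous and nonnegative. By 1.4, $F'(u)\le3v\Psi(u)$ wherever $F(u)>0$ and $u\le 1/t$. Hence
$$\frac{F(1/t)}v\le3\int_0^{1/t}\Psi(u)\,du=\frac{(q-p)^2}{q\,t_2t_1^3}+\frac1{t^3}-\frac1{t_1^3}-\frac{p^2}{q\,t\,t_1^3}=\frac1{t^3}-\frac1{t\,t_1t_2}.$$
Comparison with (3.2) gives $v\le n\,t\,t_1t_2$. ∎

**Theorem 3.3.** *Suppose that every irreducible curve through any of $x_1,\dots,x_n$ satisfies $C(a,b)$. Then these points impose independent conditions on $H^0(mK)$ whenever*
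$$m-1>a+b+\frac n{abv}.$$

*Proof.* Put $\ell=m-1$ and $c=\ell-a-b$. Then $abcv>n$, so $\ell^3v\ge27abcv>27n$.

Suppose that the conclusion fails. For any $\varepsilon>0$, Lemmas 3.1 and 3.2 and the inequality of arithmetic and geometric means give
$$3+\varepsilon>\ell t+\alpha+\beta=ct+b\Big(t+\frac\beta b\Big)+a\Big(t+\frac\alpha a\Big)\ge3\sqrt[3]{\frac{abcv}n}.$$
The last number exceeds $3$ and does not depend on $\varepsilon$. This is a contradiction. ∎

## 4. The birationality

Call a pair $(a,b)$ of positive numbers *admissible* if
$$va(1+a)\le1,\qquad va(1+a)^2\le\frac43,\qquad b-a\ge\frac{1+a}{12}.$$
Let $\xi$ be the least value of $K\cdot V$ over irreducible curves $V$ meeting $X^\circ$. It exists because each $rK\cdot V$ is a positive integer.

**Proposition 4.1.** *Let $(a,b)$ be admissible, and suppose that $\xi\ge abv$. Then any $n$ distinct points of $X^\circ$ impose independent conditions on $H^0(mK)$ whenever $m-1>a+b+n/(abv)$.*

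*Proof.* By Theorem 3.3, it suffices to check $C(a,b)$ for each curve $V$ meeting $X^\circ$. Suppose that some prime divisor $S\supset V$ has $\eta<\mu av$, in the notation of Lemma 2.2. Dividing Lemma 2.2(i) by $\eta$ gives
$$1+\mu a>\frac\kappa\eta+(\mu-1)b.\tag{4.1}$$

If $\mu=1$, Lemma 2.2(ii) and admissibility give
$$\frac\kappa\eta\ge\min\Big\{\frac1{av},\sqrt{\frac4{3av}}\Big\}\ge1+a.$$
This contradicts (4.1).

If $\mu\ge2$, Lemma 2.2(iii) gives
$$\frac\kappa\eta\ge\sqrt{\frac3{\mu av}}\ge\frac{3(1+a)}{2\sqrt\mu}.$$
Since $b\ge a+\frac{1+a}{12}$, inequality (4.1) implies
$$1>\frac3{2\sqrt\mu}+\frac{\mu-1}{12}.$$
The right side is convex in $\mu$. It equals $1$ at $\mu=4$ and exceeds $1$ at $\mu=3$ and $\mu=5$. So it is at least $1$ at every positive integer, a contradiction. ∎

**Proposition 4.2.** *Let $(a,b)$ be admissible. If $\xi<abv$, then*
$$(1+a+b)\,\xi\ge2+\{j\xi\}\quad\text{for every }j\in\mathbb Z.\tag{4.2}$$
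*Consequently, in all cases,*
$$\xi\ge\min\Big\{abv,\ \frac3{2+a+b}\Big\}.$$

*Proof.* Subtracting the same number $\delta\in(0,a)$ from $a$ and $b$ preserves admissibility. It therefore suffices to prove (4.2) when $\xi=abv$.

Take a curve $V$ meeting $X^\circ$ with $K\cdot V=\xi$. Let $\psi:C\to X$ be its normalization, which has genus $g\ge2$. Choose the divisor $K$ so that its support does not contain $V$. Sections of $mK$ then restrict to sections of $D_m=\lfloor m\psi^*K\rfloor$.

Take $m\equiv j\pmod r$ so large that $D_m-K_C$ is very ample, and let $Z$ be a very general member of $|D_m-K_C|$. It maps bijectively onto a set of $n$ points of $X^\circ\setminus\operatorname{Supp}K$, where
$$n=\deg D_m-2g+2\le m\xi-\{j\xi\}-2.$$
We have $H^1(D_m)=0$ and $H^1(D_m-Z)=H^1(K_C)\ne0$. So these points fail to impose independent conditions on $H^0(D_m)$, and hence on $H^0(mK)$. By Proposition 4.1,
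$$(m-1-a-b)\,\xi\le n.$$
This proves (4.2). The last assertion follows from the case $j=-1$, since $\{-\xi\}\ge1-\xi$. ∎

**Theorem 4.3.** *Let $a,b,c$ be positive numbers such that*
$$a\ge\frac13,\qquad b-a\ge\frac{1+a}{12},\qquad bc\ge\frac32(1+a)^2,\qquad 3c\ge2(2+a+b).\tag{4.3}$$
*If $v>2/(abc)$ and $m-1\ge a+b+c$, then $\phi_m$ is birational.*

*Proof.* Put $a'=2/(bcv)$, so that $a'<a$. Then
$$va'(1+a')^2\le\frac{2(1+a)^2}{bc}\le\frac43,\qquad va'(1+a')\le\frac4{3(1+a)}\le1.$$
So $(a',b)$ is admissible, and $a'bv=2/c$. Proposition 4.2 and the last inequality of (4.3) give $\xi\ge2/c$.

Since $m-1>a'+b+c$, Proposition 4.1 shows that $|mK|$ separates any two points of $X^\circ$. Hence $\phi_m$ is birational. ∎

*Proof of the Main Theorem, part (i).* The hypothesis forces $m\ge5$. We take
$$c=\frac{2(m+1)}5,\qquad a+b=\frac{3m-7}5.$$
Then $a+b+c=m-1$ and $3c=2(2+a+b)$. By Theorem 4.3, it suffices to choose $a$ so that the first three inequalities of (4.3) hold and $29abc>f(m)$.

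*Case 1: $5\le m\le13$.* Take $a=\frac{29m-106}{100}$ and $b=\frac{31m-34}{100}$. Then $a\ge0.39$, $b-a\ge0.82>\frac{1+a}{12}$, and
$$bc-\frac32(1+a)^2=\frac{(14-m)(43m-202)}{20000}>0.$$
The remaining inequality is shown in the following table.

| $m$ | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 |
|---|---|---|---|---|---|---|---|---|---|
| $f(m)$ | 28 | 80 | 162 | 280 | 440 | 648 | 910 | 1232 | 1620 |
| $29abc>$ | 32 | 83 | 164 | 281 | 440.5 | 648.003 | 910.2 | 1233 | 1623 |

*Case 2: $m\ge14$.* Take $a=\frac{2m-7}7$ and $b=\frac{11m-14}{35}$. Then $a\ge3$, $b-a=\frac{m+21}{35}>\frac m{42}=\frac{1+a}{12}$, and
$$bc-\frac32(1+a)^2=\frac{2(m-14)(2m+7)}{1225}\ge0.$$
Moreover,
$$1225\,\big(29abc-f(m)\big)=m(51m^2-1139m+6944)-4116\ge994m-4116>0.\qquad∎$$

*Proof of the Main Theorem, part (ii).* By 1.1, $v\ge1/r$, and $v\ge2/r$ when $r$ is odd. The function $f$ is increasing for $m\ge4$, and $f(4\sqrt[3]r+2)\ge64r$. Part (i) therefore gives everything except the cases $(r,m)=(1,5)$ and $(3,6)$.

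Let $r=1$ and $m=5$. Then $v\ge2$, and the table gives $abc>1$. So Theorem 4.3 applies.

Let $r=3$ and $m=6$. Part (i) applies if $v\ge\frac43$, so assume $v=\frac23$. The pair $(\frac23,\frac74)$ is admissible, and Proposition 4.2 gives $\xi\ge\min\{\frac79,\frac{36}{53}\}>\frac23$. Since $3\xi$ is an integer, $\xi\ge1$. Now apply Proposition 4.1 with $n=2$ to the admissible pair $(\frac23,\frac94)$. Here $abv=1$ and $a+b+2=\frac{59}{12}<5$, so $\phi_6$ is birational. ∎

## 5. Threefolds with small local indices

**Example 5.1.** The general member of each family below is quasi-smooth, has terminal quotient singularities, and has $K=\mathcal O(1)$. The column $s$ gives the largest index of a point.

| $X$ | $K^3$ | $r$ | $s$ | not birational |
|---|---|---|---|---|
| $X_{10}\subset\mathbb P(1,1,1,1,5)$ | $2$ | 1 | 1 | $\phi_4$ |
| $X_{14}\subset\mathbb P(1,1,2,2,7)$ | $1/2$ | 2 | 2 | $\phi_6$ |
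| $X_{16}\subset\mathbb P(1,1,2,3,8)$ | $1/3$ | 6 | 3 | $\phi_7$ |
| $X_{18}\subset\mathbb P(1,2,2,3,9)$ | $1/6$ | 6 | 3 | $\phi_8$ |
| $X_{6,20}\subset\mathbb P(1,2,3,4,5,10)$ | $1/10$ | 10 | 5 | $\phi_9$ |
| $X_{22}\subset\mathbb P(1,2,3,4,11)$ | $1/12$ | 12 | 4 | $\phi_{10}$ |
| $X_{6,18}\subset\mathbb P(1,2,3,3,5,9)$ | $2/15$ | 15 | 5 | $\phi_8$ |
| $X_{28}\subset\mathbb P(1,3,4,5,14)$ | $1/30$ | 30 | 5 | $\phi_{13}$ |
| $X_{30}\subset\mathbb P(2,3,4,5,15)$ | $1/60$ | 60 | 5 | $\phi_{16}$ |
| $X_{46}\subset\mathbb P(4,5,6,7,23)$ | $1/420$ | 420 | 7 | $\phi_{26}$ |

Let $y$ be the variable of largest weight. The equation of largest degree can be written $y^2=g$, with $g$ free of $y$. No monomial of the degree shown in the last column involves $y$. The corresponding map therefore factors through the quotient by $y\mapsto-y$, and is not birational.

The hypersurfaces and their singularities are listed by Iano-Fletcher [14, §15]. For the two complete intersections, index the other variables by their weights. In both cases the sextic defines an affine cone in these variables that is smooth away from the origin.

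For $X_{6,20}$, the forms $g$ of degree $20$ have no common zero on the punctured cone, so Bertini's theorem gives quasi-smoothness. The singular points are of types $\frac12(1,1,1)$ and $\frac15(2,3,4)$.

For $X_{6,18}$, the common zeros of the forms $g$ are the $x_5$-axis, along which the monomials $x_1x_5$ and $x_3x_5^3$ ensure quasi-smoothness. The singular points are of types $\frac13(1,2,2)$ and $\frac15(2,3,4)$.

For each of $r=1,2,6,10,12,15,30,60$, the table contains a 3-fold of index $r$ on which $\phi_{m_0(r)-1}$ is not birational. This proves part (iii) of the Main Theorem.

**5.2. Proof of the Corollary.** Optimality follows from Example 5.1, and the case $s=1$ is the case $r=1$.

For $s=2,3,4,5,6$, the index $r$ divides $2,6,12,60,60$ respectively. So $v\ge\frac12,\frac16,\frac1{12},\frac1{60},\frac1{60}$, and part (i) of the Main Theorem gives the stated values.

For $s=7,8$, the number $840v$ is an integer. By [1, Theorem 1.1], $v\ge\frac1{420}$. Hence either $v\ge\frac1{280}$ or $v=\frac1{420}$. In the first case part (i) applies, since $f(27)=58\cdot299$.

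In the second case we use [2, Theorem 1.1 and §25]. The canonical model is either one of two rigid 3-folds, for which $\phi_{23}$ is stably birational, or a hypersurface of degree $46$ in $\mathbb P(4,5,6,7,23)$. Being of general type, such a hypersurface has an equation $y^2=g$. The monomials
$$x_4x_6x_7,\quad x_5^2x_7,\quad x_5x_6^2,\quad x_4^3x_5$$
of degree $17$ give a birational map of $\mathbb P(4,5,6,7)$, because their exponent matrix has determinant $\pm17$. There is a monomial in the $x_i$ of every degree at least $4$. For $m\ge27$, we can therefore multiply both these four monomials and $y$ into degree $m$, and $\phi_m$ is birational. ∎

*Remark 5.3.* The non-birational maps listed for $X_{16}$, $X_{22}$, $X_{28}$ and $X_{30}$ all satisfy $f(m)K^3=54$. This suggests that $f(m)K^3>54$ always implies birationality.

Our argument proves this for $m\le7$. Put $k=\frac{m-4}3\in[\frac13,1]$ and $(a,b,c)=(k,k+1,k+2)$, so that $abc=f(m)/27$. The first three inequalities of (4.3) hold, and the fourth was used only to obtain $\xi\ge2/c$. Suppose that $\xi<2/c$. Then (4.2), applied to $(a',b)$ with $j=-1$, gives $\xi\ge\frac35$. Hence $\{-2\xi\}=2-2\xi$, and (4.2) with $j=-2$ gives $(2k+4)\xi\ge4$, a contradiction. In particular, $\phi_7$ is birational whenever $K^3>\frac13$, and this is optimal.

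For $m\ge8$ we have not been able to replace $58$ by $54$. We also leave open the optimal $m_0(r)$ for the remaining indices, including $r=3,4,5$. Finally, Hacon and McKernan [11] asked whether $\phi_{27}$ is always stably birational. The Main Theorem gives this for even $r\le298$ and odd $r\le597$, but not in general.
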